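\documentclass[10pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,tabularx}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}{Definition}[section]
\newtheorem{examp}{Example}[section]
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\Sp{\mathbb S}
\def\Hy{\mathbb H}
\def\Met{\mathcal B}
\newenvironment{pf}{\par\noindent\textbf{Proof.}}{\hfill$\square$\par\medskip}

\begin{document}

\title{Coning, Metrics and the Universality of Finite Flexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coning carries the infinitesimal motions of a framework from Euclidean space to spherical space, hyperbolic space and the other Cayley-Klein geometries. Schulze and Whiteley showed that it also carries finite flexes at regular and symmetry-regular configurations, and asked when this happens in general. We determine all the possible outcomes. In every dimension $d\ge2$, the sets of metrics in which a single framework is flexible are exactly the scale-invariant semialgebraic sets. Each of them occurs with the joints in general position.

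For $d\ge3$ the configuration spaces themselves can be prescribed, as an arbitrary algebraic family over the space of metrics. The graph can be taken generically rigid and, for $d\ge4$, the joints can again be in general position. In particular, any three compact connected real algebraic sets are the spaces of motions of one overconstrained framework in $\E^d$, $\Sp^d$ and $\Hy^d$.
\end{abstract}

\section{Introduction}

A drawing of a graph in the unit ball describes a framework in each of $\E^d$, $\Sp^d$ and $\Hy^d$, by central projection. These three frameworks have the same infinitesimal motions and the same self-stresses \cite{WWcones,SalWW,Izm}. Their finite motions also seem closely related. The Bricard octahedra, and flexible cross-polytopes of every dimension, exist in all three spaces \cite{Stachel,Gai}.

Schulze and Whiteley \cite{SW} explained a number of these coincidences. They proved that a finite flex survives the change of metric if the configuration is regular, or if the flex is symmetric and the configuration is regular among the symmetric ones. Further transfers between symmetry groups are given in \cite{CNSW}. On the other hand, an example on $K_{4,4}$ in \cite[\S4.2]{SW} shows that a flex can be lost. Schulze and Whiteley posed the general problem: when does a finite motion pass from one metric to another, the projective coordinates of the joints being kept?

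To study this problem we attach to a framework its \emph{flexibility locus}, the set of all metrics in which it has a finite flex. A transfer principle valid for all frameworks would be a restriction on this set. Two restrictions are immediate: the locus is semialgebraic, and it is unchanged when the metric is multiplied by a constant. In \S3 we prove that there are no others, even in the plane and even for joints in general position. For instance, a framework can be flexible at every small non-zero curvature and rigid in $\E^d$, or flexible on spheres of exactly seven radii.

The mechanisms which motivate the problem are overconstrained: like the Bricard octahedra, they move although their graphs are generically rigid. In \S4 we show that for $d\ge3$ such mechanisms obey no further restriction either. There we prescribe the configuration space, with its singularities, in all metrics at once. In \S5 we specialize to the three classical geometries and to symmetric frameworks.

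The closest earlier results are the universality theorems for linkages. They start with Kempe \cite{Kempe} and were proved by Kapovich and Millson in $\E^2$ \cite{KM}, by King in $\E^d$ \cite{King}, and by Kourganoff in the sphere and the hyperbolic and Minkowskian planes \cite{Kou}. We borrow from them the idea of evaluating a polynomial by a network of small linkages. However, each of these theorems builds its linkage for one given metric, from parts such as parallelograms and inversors. Those parts rely on exact relations between bar lengths, which a change of metric destroys. We need parts which work in every metric with their joints left where they are. The exact parts in \S4 use the affine motions of complete bipartite frameworks, whose first-order theory is due to Bolker and Roth \cite{BR} and Whiteley \cite{WWbip}. The link between affine flexes, quadrics and coning also appears in \cite{CGT}.

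\subsection{Overview table}

Table~\ref{tab} summarizes the results. In the first three rows the joints can be placed inside any given ball.

\begin{table}[h!]
\begin{tabularx}{\textwidth}{|X|c|X|l|}
\hline
What is prescribed & $d$ & Framework & Result\\
\hline\hline
the flexibility locus & $\ge2$ & joints in general position & Theorem \ref{thm:locus}\\
\hline
the configuration space in every metric & $3$ & generically rigid graph, distinct joints & Theorem \ref{thm:exact}\\
\hline
the configuration space in every metric & $\ge4$ & generically rigid graph, joints in general position & Theorem \ref{thm:exact}\\
\hline
the curvatures with a symmetric finite flex & $\ge2$ & any finite point group, distinct joints & Corollary \ref{cor:sym}\\
\hline
\end{tabularx}
\caption{What can be prescribed for a single framework.}\label{tab}
\end{table}

\section{Background}

\subsection{One system of equations for all metrics}

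Let $V=\R^{d+1}$, and embed $\R^d$ as the hyperplane $x_{d+1}=1$. A \emph{framework} $(G,p)$ is a finite simple graph with distinct joints $p_i$ in this hyperplane. The joints are in \emph{general position} if any $d+1$ of them are linearly independent. We often use the same letter for a vertex and its joint.

A \emph{metric} is a symmetric bilinear form $B$ on $V^*$ of rank at least $d$. We also view it as a linear map $V^*\to V$. The set of metrics is denoted by $\Met$. Given a covector $u_i\in V^*$ for each joint, we define the \emph{increments}
\[
e_{ij}=u_i(p_j)+u_j(p_i)+B(u_i,u_j).
\]
The \emph{equations} of $(G,p)$ in the metric $B$ are
\begin{equation}\label{eq:main}
e_{ii}=0\ \text{ for all joints } i,\qquad e_{ij}=0\ \text{ for all bars } ij.
\end{equation}
Their linear parts $\dot e_{ij}=u_i(p_j)+u_j(p_i)$ do not depend on $B$. This is the familiar projective invariance of infinitesimal rigidity.

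To interpret (\ref{eq:main}), put $q_i=p_i+Bu_i$. If $B$ is invertible and $Q=B^{-1}$, then
\[
e_{ij}=Q(q_i,q_j)-Q(p_i,p_j).
\]
So (\ref{eq:main}) says that the cones over $(G,q)$ and $(G,p)$, with apex at the origin of $(V,Q)$, have the same bar lengths. This is the model of spherical, hyperbolic and the other curved Cayley-Klein frameworks used in \cite{SW}.

Suppose instead that $\ker B$ is spanned by $h\ne0$. Then $Q(Bu,Bu')=B(u,u')$ is a non-degenerate form on $\ker h$, and makes the hyperplane $h=1$ a Euclidean or pseudo-Euclidean space. If no joint lies in $\ker h$, rescale each pair $(p_i,u_i)$ so that $h(p_i)=1$. The point $q_i$ determines $u_i$ up to a multiple of $h$, and $e_{ii}=0$ determines this multiple. The squared distance between $i$ and $j$ changes by $e_{ii}+e_{jj}-2e_{ij}$. So (\ref{eq:main}) again says that the bar lengths are kept. If some joint lies at infinity we take (\ref{eq:main}) as the definition.

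The metric $B_\kappa=\mathrm{diag}(1,\dots,1,\kappa)$ has curvature $\kappa$. For joints in the open unit ball, $B_0$, $B_1$ and $B_{-1}$ give the corresponding frameworks in $\E^d$, $\Sp^d$ and $\Hy^d$ of \cite{SW}.

We say that $(G,p)$ is \emph{flexible in $B$} if every neighbourhood of $u=0$ contains a solution of (\ref{eq:main}) with some non-zero increment, and \emph{rigid in $B$} otherwise. By the curve selection lemma \cite{BCR}, flexibility is equivalent to the existence of an analytic finite flex. The \emph{flexibility locus} is the set of $B\in\Met$ in which $(G,p)$ is flexible.

The locus is semialgebraic by the Tarski-Seidenberg theorem \cite{BCR}. The substitution $(B,u)\mapsto(cB,u/c)$ preserves (\ref{eq:main}) for each $c\ne0$. So the locus is also \emph{scale-invariant}, that is, closed under multiplication by non-zero reals.

\subsection{Grounded frameworks and machines}

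A framework is \emph{grounded} if it has a distinguished \emph{base} of $d+1$ linearly independent joints which are pairwise joined by bars. Its \emph{configuration space} $X_B(G,p)$ is the set of solutions of (\ref{eq:main}) with $u=0$ on the base.

\begin{prop}\label{prop:ground}
A grounded framework is flexible in $B$ if and only if $0$ is not an isolated point of $X_B(G,p)$.
\end{prop}
\begin{pf}
On $X_B$ we have $e_{io}=u_i(o)$ for each base joint $o$. So every non-zero point of $X_B$ has a non-zero increment.

Conversely, let $u$ be a small solution of (\ref{eq:main}). Define $A:V\to V^*$ by $Ao=u_o$ on the base. The equations of the base give
\[
(Ax)(y)+(Ay)(x)+B(Ax,Ay)=0\qquad(x,y\in V).
\]
Since $I+AB$ is invertible, we can define $u'$ by $u_i=u_i'+A(p_i+Bu_i')$. Then $u'$ is small and vanishes on the base. The displayed identity, with $x=p_i+Bu'_i$ and $y=p_j+Bu'_j$, shows that $e_{ij}(u')=e_{ij}(u)$.
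\end{pf}

From now on $u=0$ on the base, and we discard the equations which involve only base joints.

\begin{defin}\emph{A \emph{machine} is a grounded framework together with linear forms $t_1,\dots,t_m$ in $u$, its \emph{inputs}, such that the inputs and the linear parts of the equations form a basis of the linear forms in $u$. An \emph{extension} of a machine is a machine obtained by adding joints and bars.}
\end{defin}

This definition does not mention the metric. For each $B$, the implicit function theorem parametrizes $X_B$ near $0$ by a convergent power series $u=u(t,B)$ in $t$.

Let $\mathcal H_k$ be the space of polynomials which are homogeneous of degree $k$ in $t$ and of degree $k-1$ in $B$. We call a formal series $\sum_{k\ge1}f_k$ \emph{balanced} if $f_k\in\mathcal H_k$ for all $k$. Solving (\ref{eq:main}) degree by degree shows that the coordinates of $u(t,B)$ are balanced. Balanced series are closed under linear combination, substitution and formal inversion. We write $O(k)$ for terms of degree at least $k$ in the variables other than $B$.

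We fix an open ball $U\subset\R^d$ and place all joints in it, one after another. Each joint is put in general position with the earlier ones, with one exception in \S4 when $d=3$. A choice is \emph{generic} if it avoids finitely many proper algebraic sets determined by the earlier choices.

If a new joint $z$ is joined to $d$ joints which form a basis with it, then its $d+1$ equations determine $u_z$ near $0$. This is a \emph{$0$-extension}, and it takes a machine to a machine with the same inputs. A \emph{fixed joint} is one added by a $0$-extension on base joints. It has $u_z=0$. Whenever a construction calls for fixed joints, we add new ones.

\begin{lemma}[Completion]\label{lem:complete}
Suppose that the forms $t_1,\dots,t_m$ and the linear parts of the equations of a grounded framework are linearly independent. Then fixed joints and bars can be added to give a machine with inputs $t_1,\dots,t_m$.
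\end{lemma}
\begin{pf}
If these forms have a common zero $u\neq0$, choose a joint $z$ with $u_z\ne0$. Add a fixed joint $o$ with $u_z(o)\ne0$, and the bar $zo$. The forms remain independent and their common kernel loses one dimension. Repeat.
\end{pf}

\section{Prescribing the flexibility locus}

In this section $d\ge2$. We first build machines which evaluate a balanced polynomial up to an error of arbitrarily high order (\S3.1, \S3.2). We then choose polynomials for which this error does not matter (\S3.3).

\subsection{Cranks}

A \emph{crank} is a joint $c$ joined to $d-1$ fixed joints, its \emph{anchors}, and possibly to other joints. Different cranks have disjoint sets of anchors. Let $w_c\ne0$ be a covector vanishing on $c$ and its anchors. By general position it vanishes on no other joint.

The anchor bars and $e_{cc}=0$ confine $u_c$ to a smooth curve tangent to $w_c$. A \emph{reading} of $c$ is a function $s=u_c(v)$, where $v\in V$ and $w_c(v)\neq0$. If we scale $w_c$ so that $w_c(v)=1$, then
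\[
u_c=sw_c+O(2)
\]
is a balanced series in $s$. A non-zero multiple of a reading is again a reading.

We may add to a machine a \emph{free crank}, with only its anchor bars, and take a reading of it as a new input. All inputs in this section arise in this way. We \emph{lock} a crank by joining it to one more fixed joint. Near $0$ this imposes exactly the equation $s=0$.

\begin{lemma}[Approximate addition]\label{lem:add}
Let $a\ne b$ be cranks of a machine, with readings $s_a,s_b$, and let $\alpha,\beta\ne0$. There is an extension with the same inputs in which a new crank has as its reading a balanced series $\alpha s_a+\beta s_b+O(2)$ in $s_a$ and $s_b$.
\end{lemma}
\begin{pf}
Add fixed joints $o_1,\dots,o_{d-2}$. Add a generic joint $z$, joined to these and to $a$ and $b$. Put
\[
v=\frac{\alpha}{w_a(z)}\,a+\frac{\beta}{w_b(z)}\,b,\qquad
\Pi=\mathrm{span}(v,z,o_1,\dots,o_{d-2}).
\]
To first order, $u_z$ vanishes on $z$ and the $o_j$, while $u_z(a)=-s_aw_a(z)$ and $u_z(b)=-s_bw_b(z)$. Hence $u_z(v)=-\alpha s_a-\beta s_b+O(2)$.

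We claim that the hyperplane $\Pi$ contains no joint $g$ other than $z$ and the $o_j$. Write $D_a(z)=\det(a,z,o_1,\dots,o_{d-2},g)$, and define $D_b$ in the same way. Then $g\in\Pi$ means that
\[
\alpha\,w_b(z)D_a(z)+\beta\,w_a(z)D_b(z)=0.
\]
As $z$ is generic, it suffices to show that this is not an identity in $z$. This is clear if $g$ is $a$ or $b$. Otherwise all four linear forms are non-zero, and $w_a,w_b$ are not proportional. An identity would make $w_a$ proportional to $D_a$ and $w_b$ proportional to $D_b$. Then $w_a(g)=w_b(g)=0$, so $g$ would be an anchor of both cranks. This proves the claim.

Thus $\Pi$ is not spanned by joints, and we can place a joint $c$ in $\Pi\cap U$ in general position. Give it anchors and join it to $z$. This is a $0$-extension. The coefficient $\gamma$ of $v$ in $c$ is non-zero by general position, and the bar $cz$ gives
\[
u_c(z)=-u_z(c)+O(2)=\gamma(\alpha s_a+\beta s_b)+O(2).
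\]
Take $u_c(z)/\gamma$ as the reading.
\end{pf}

Suppose that $y$ is an input, that $s$ is a reading which does not depend on $y$, and that $\alpha\ne0$. We can form a crank with reading $\alpha s-y+O(2)$ and lock it. The result is a machine in which $y$ is no longer an input, but a balanced series $\alpha s+O(2)$ in $s$. We say that $y$ is \emph{driven from $s$ with ratio $\alpha$}.

\subsection{Prescribing Taylor series}

The error terms in Lemma~\ref{lem:add} depend on the metric. We now use them to produce all non-linear terms.

\begin{lemma}[Leading terms]\label{lem:lead}
Let $t=(t_1,\dots,t_m)$ be some of the inputs of a machine, and let $f\in\mathcal H_k$ be a non-zero polynomial in $t$ and $B$. There is an extension with the same inputs in which some reading depends only on $t$ and $B$ and equals $f+O(k+1)$.
\end{lemma}
\begin{pf}
We use induction on $k$, for all machines and all choices of $t$. Consider the readings which depend only on $t$ and $B$ and have order $k$. Let $\mathcal S\subseteq\mathcal H_k$ be the span of their leading terms. Since $2k\ge k+1$, repeated use of Lemma~\ref{lem:add} gives the result for $f\in\mathcal S$. For $k=1$ we are done. For $k\ge2$ it suffices to show that if $\mathcal S\ne\mathcal H_k$, then some extension has a larger $\mathcal S$.

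\emph{The case $k=2$.} The covectors $w$ whose kernel meets $U$ and contains no joint form a non-empty open set. The polynomials $B(w,w)\lambda(t)^2$, with $w$ in this set and $\lambda$ linear, span $\mathcal H_2$. Choose one outside $\mathcal S$.

Place $d$ points $z,o_1,\dots,o_{d-2},c_0$ in $\ker w$, and make all but $z$ fixed joints. The only purpose of $c_0$ is to keep later joints out of $\ker w$, by general position. Add free cranks $a,b$, and join $z$ to $a$, $b$ and the $o_j$. Drive $a$ and $b$ from a reading $\lambda+O(2)$, with ratios $-w(a)/w_a(z)$ and $-w(b)/w_b(z)$. Evaluating on the basis $z,a,b,o_1,\dots,o_{d-2}$, we find
\[
u_z=\lambda w+u^{(2)}+O(3),
\]
where the coordinates of $u^{(2)}$ lie in $\mathcal H_2$. The equation $e_{zz}=0$ gives
\[
u^{(2)}(z)=-\tfrac12B(w,w)\lambda^2\notin\mathcal S .
\]

Delete $c_0$. Place a crank $c$ in $\ker w$, so close to $z$ that $u^{(2)}(c)\notin\mathcal S$, and join it to $z$. Since $w(c)=0$, we have $u_c=O(2)$. The bar $cz$ then gives the reading $u_c(z)=-u^{(2)}(c)+O(3)$, which enlarges $\mathcal S$.

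\emph{The case $k\ge3$.} Choose a product $\ell(B)\,t_i\,g\notin\mathcal S$, with $\ell$ linear and $g\in\mathcal H_{k-1}$. Add a free crank with reading $y$. The case $k=2$ gives a reading
\[
\phi(t_i,y)=\ell(B)\,t_i\,y+O(3).
\]
Suppose that $\phi(t_i,0)$ has order $j<k$. Then $j\geq3$, and by induction there is a reading in $t_i$ alone with the opposite leading term. Add it to $\phi$ by Lemma~\ref{lem:add}. This keeps the displayed form of $\phi$ and raises the order of $\phi(t_i,0)$. We may therefore assume that $\phi(t_i,0)=E+O(k+1)$ with $E\in\mathcal H_k$.

Now $E$ is fixed. Use induction to obtain a reading $g+O(k)$, and drive $y$ from it with ratio $\Lambda$. Then $y=\Lambda g+O(k)$, and
\[
\phi/\Lambda=\ell(B)\,t_i\,g+E/\Lambda+O(k+1).
\]
For large $\Lambda$ the leading term lies outside $\mathcal S$.
\end{pf}

\begin{prop}[Taylor series]\label{prop:taylor}
Let $t=(t_1,\dots,t_m)$ and $y$ be distinct inputs of a machine, let $F$ be a balanced series in $t$, and let $N\ge1$. There is an extension, with the same inputs except for $y$, in which $y$ depends only on $t$ and $B$ and equals $F+O(N+1)$.
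\end{prop}
\begin{pf}
We use downward induction on the order $k$ of $F$. If $k>N$, lock the crank of $y$.

Otherwise Lemma~\ref{lem:lead} gives a reading $s=F+O(k+1)$. Add a free crank with reading $y'$. Add $s$ and $y'$ by Lemma~\ref{lem:add}, and drive $y$ from the sum with ratio $1$. Then $y=\sigma(s,y')$ for a balanced series $\sigma=s+y'+O(2)$. The equation $\sigma(s,F')=F$ has a balanced formal solution $F'$ in $t$, of order greater than $k$. By induction we can arrange that $y'=F'+O(N+1)$, and then $y=F+O(N+1)$.
\end{pf}

\subsection{All semialgebraic sets occur}

\begin{theorem}[Flexibility loci]\label{thm:locus}
Let $d\ge2$, let $U\subset\R^d$ be an open ball, and let $Z\subseteq\Met$. The following are equivalent:
\begin{enumerate}
\item[(i)] $Z$ is the flexibility locus of a framework;
\item[(ii)] $Z$ is semialgebraic and scale-invariant;
\item[(iii)] $Z$ is the flexibility locus of a grounded framework whose joints lie in $U$ and are in general position.
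\end{enumerate}
\end{theorem}
\begin{pf}
Only (ii)$\Rightarrow$(iii) remains to be shown. Let $b_1,\dots,b_n$ be linear coordinates of $B$, and let $|B|^2=\sum b_i^2$. The map $B\mapsto(b_ib_j/|B|^2)_{i,j}$ identifies exactly the proportional metrics, and the image of $Z$ is semialgebraic. After clearing denominators, $Z$ is therefore a finite union of \emph{basic sets}. Each is given by conditions $f_a\ge0$ or $f_a>0$, for $a=1,\dots,L$, where all $f_a$ are homogeneous of the same even degree $2D\ge2$.

\emph{Equations for a basic set.} Take variables $t,x_1,\dots,x_L$ and put
\[
h_a=f_a(B)\,t^{2D+2}\pm|B|^{2D+2}\,t^{2D+4},\qquad \Phi_a=x_a^2-h_a .
\]
The sign is $+$ for a condition $f_a\ge0$ and $-$ for a condition $f_a>0$. For fixed $B$ there is $c>0$ such that, for small $t$, we have $h_a\ge ct^{2D+4}$ if the condition holds and $h_a\le-ct^{2D+4}$ if it fails.

To be balanced, the $\Phi_a$ need one more factor linear in $B$. A scalar factor would vanish for some $B$, so we use the standard Clifford matrices
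\[
J_i=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(i-1)}\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes I_2^{\otimes(n-i)} .
\]
They anticommute and square to the identity. By repeating conditions we may assume that $2^n$ divides $L$. Let $J(B)$ be the $L\times L$ block diagonal matrix with blocks $\sum b_iJ_i$. Then $J(B)^2=|B|^2I$, and the entries of $J(B)\Phi$ are balanced.

Take free cranks with readings $t,x_1,\dots,x_L$. By Proposition~\ref{prop:taylor}, we can make $L$ further cranks read the entries of $J(B)\Phi$ up to $O(2D+5)$. Lock them. Since $J(B)$ is invertible, the configuration space near $0$ is now given by
\begin{equation}\label{eq:pert}
x_a^2-h_a+E_a(t,x)=0\qquad(a=1,\dots,L),
\end{equation}
where, for fixed $B$, each $E_a$ is analytic and $O(2D+5)$.

\emph{If every condition holds,} fix a small $t>0$ and consider the cube $0\le x_a\le t$. The left side of the $a$th equation is negative on the face $x_a=0$ and positive on the face $x_a=t$. The Poincar\'e-Miranda theorem \cite{Kulpa} says that continuous functions with these signs have a common zero in the cube. So $0$ is not an isolated solution.

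\emph{If the $a$th condition fails,} consider a small solution. The sum of the equations (\ref{eq:pert}) gives $|x|^2\le C(t^4+|x|^5)$, so $|x|\le|t|$. The $a$th equation then gives
\[
0\le x_a^2\le-ct^{2D+4}+C'|t|^{2D+5}.
\]
Hence $t=0$ and $x=0$, and $0$ is isolated.

Finally, carry out this construction for each basic set, on one base and with separate inputs. Near $0$ the configuration space is the product of the sets (\ref{eq:pert}). By Proposition~\ref{prop:ground}, the framework is flexible exactly when $B$ lies in some basic set.
\end{pf}

\section{Prescribing the configuration spaces}

An overconstrained mechanism needs its equations to be exactly dependent, so the error terms of \S3 are no longer harmless. In this section $d\ge3$, and we compute without error. Values are now stored as increments.

\subsection{Links}

\begin{defin}\emph{Let $k\in\{2,3\}$. A \emph{link} $(h;z_1,\dots,z_k)$ with \emph{weights} $c_1,\dots,c_k>0$ is a framework, not grounded, on the \emph{terminals} $h,z_1,\dots,z_k$ and some \emph{inner} joints, such that:
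\begin{enumerate}
\item[(L1)] in every metric, all small solutions of its equations satisfy $\sum_i c_ie_{hz_i}=0$;
\item[(L2)] the linear parts of its equations, together with $\dot e_{hz_1},\dots,\dot e_{hz_{k-1}}$, are linearly independent;
\item[(L3)] the weights can be varied freely near their given values by moving one inner joint continuously.
\end{enumerate}
The \emph{control pairs} of the link are $hz_k$ and the pairs $z_iz_j$ with $i\ne j$.}
\end{defin}

\begin{lemma}[Existence of links]\label{lem:link}
Let terminals in a framework and positive weights be given. If $k=3$, assume that $z_3$ was placed last and generically. Then a link on these terminals can be built from new inner joints. For $d\ge4$ general position is kept. For $d=3$ it is kept apart from one inner joint, which lies in the convex hull of the $z_i$.
\end{lemma}
\begin{pf}
Scale the weights to have sum $1$, and put $z^*=\sum c_iz_i$.

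\emph{The case $d=3$.} Add $4-k$ joints to the $z_i$ to form a tetrahedron $T$, and add its six bars. Place a joint $y$ at $z^*$. Join it to $h$ and to the three joints of $T-z_k$.

All increments within $T$ vanish, and $e_{ij}$ is bilinear in $(p_i,u_i)$ and $(p_j,u_j)$. So $u_y=\sum c_iu_{z_i}$ solves the equations of the $0$-extension of $y$ on $T-z_k$, and it is the only small solution. Hence $e_{hy}=\sum c_ie_{hz_i}$. This gives (L1), and moving $y$ gives (L3).

For (L2), regard $hz_1,\dots,hz_{k-1}$ as bars, and list the joints of $T$, then $y$, then $h$. Each joint forms an independent set with its earlier neighbours, so the linear forms are independent.

\emph{The case $d\ge4$.} Place generic joints $y_1,\dots,y_{d-k}$, and let
\[
W=\mathrm{span}(h,z^*,y_1,\dots,y_{d-k}).
\]
We claim that no hyperplane spanned by joints contains $W$. Such a hyperplane would be spanned by $h$, the $y_j$, and a set $\mathcal G$ of $k-1$ older joints. As the $y_j$ are generic, $z^*$ would lie in the span of $h$ and $\mathcal G$. If $k=2$, or if $z_3\in\mathcal G$, this is a non-trivial dependence among at most five joints, against general position. The remaining case is excluded because $z_3$ is generic.

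We can therefore place a joint $y_0\in W\cap U$ in general position. The set
\[
A=\{h,z_1,\dots,z_k,y_0,\dots,y_{d-k}\}
\]
has $d+2$ elements, and has a dependence $\sum_{a\in A}\lambda_aa=0$ with $\lambda_{z_i}=c_i$. Place generic joints $b_0,\dots,b_d$. The bars of the link are all $ab_j$ with $a\in A$, and all $hy_j$.

Put $\mu=\sum_{a}\lambda_au_a$. For every joint $x$ we have
\[
\sum_{a\in A}\lambda_ae_{ax}=\mu(x+Bu_x).
\]
The left side vanishes for $x=b_j$. For small $u$ the vectors $b_j+Bu_{b_j}$ form a basis, so $\mu=0$. Taking $x=h$ and using $e_{hh}=e_{hy_j}=0$ gives (L1). Moving $y_0$ changes $\lambda$, which gives (L3).

It remains to prove (L2). The forms $\dot e_{ab_j}$ are independent, since the $b_j$ form a basis. Their common zeros are
\[
u_a=M(a,\cdot),\qquad u_{b_j}=-M(\cdot,b_j),
\]
where $M$ is an arbitrary bilinear form on $V$. Let $S=M+M^T$. On these zeros the remaining forms are, up to sign, the values $S(x,x)$ at all joints of the link, and the values $S(h,a)$ for $a\in A-\{h,z_k\}$.

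Since $A-z_k$ is a basis, the $d+1$ forms involving $h$ are independent, and they vanish exactly when $S$ descends to $V/\R h$. What remains are the values of a quadratic form on this $d$-dimensional space at $2d+2$ points. Any $d$ of the $d+1$ points from $A-h$ are independent there. So a product of two linear forms can vanish at any $d$ of them and not at the last one, and these $d+1$ values are independent. Each generic $b_j$ adds another independent value, because $2d+2\le d(d+1)/2$ for $d\ge4$.
\end{pf}

Joints which are not inner joints of a link are called \emph{outer}. All terminals will be outer joints, and these are always in general position. New terminals are chosen generically, which keeps all joints distinct in the constructions below.

\begin{lemma}[Attaching links]\label{lem:attach}
Add new terminals $v_1,\dots,v_r$ and links $\Gamma_1,\dots,\Gamma_s$ to a machine. Suppose that:
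\begin{enumerate}
\item[(i)] each $v_j$ shares a link with at most three terminals which are old or precede it;
\item[(ii)] each control pair of $\Gamma_l$ contains some $v_j$, and is not a pair of terminals of any of $\Gamma_1,\dots,\Gamma_{l-1}$.
\end{enumerate}
Then the result can be completed to an extension with the same inputs.
\end{lemma}
\begin{pf}
By Lemma~\ref{lem:complete} we must show that any linear dependence among the inputs and the linear parts of the equations is trivial. Let $\phi_l$ be the sum of its terms which come from the bars and inner joints of $\Gamma_l$, regarded as a form on all joints of $\Gamma_l$. The inner joints occur in no other terms. So $\phi_l=\sum_iu_i(f_i)$ for some $f_i\in V$, where $i$ runs over the terminals.

Every $\dot e_{ij}$ vanishes when $u_i=M(p_i,\cdot)$ with $M$ skew. So the tensor $\sum_ip_i\otimes f_i$ is symmetric. As the terminals are linearly independent, $\phi_l$ is a combination of the forms $\dot e_{ij}$ with $i,j$ terminals of $\Gamma_l$, possibly equal.

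Substitute these combinations into the dependence, and look at the coefficients of $u_{v_r},\dots,u_{v_1}$ in turn. Any four outer joints are independent. By (i), each $\dot e_{ij}$ involving a new terminal therefore has total coefficient zero.

By (ii), the control pairs of $\Gamma_s$ now have coefficient zero in $\phi_s$. By (L2), all the terms making up $\phi_s$ vanish. The same argument applies to $\Gamma_{s-1},\dots,\Gamma_1$ in turn. The terms $\dot e_{v_jv_j}$ then vanish too. What is left is a dependence in the old machine, which is trivial.
\end{pf}

\subsection{Sums and products}

\begin{lemma}[Exact addition]\label{lem:sum}
Let $P_1,\dots,P_r$ be pairs of outer joints of a machine, with repetitions allowed, and let $\alpha_1,\dots,\alpha_r\ne0$. There is an extension with the same inputs, a pair $P$ of outer joints which is not a bar, and a constant $c\neq0$, such that
\[
e_P=c\sum\alpha_ie_{P_i}.
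\]
This identity follows from (L1) for the added links alone.
\end{lemma}
\begin{pf}
All links with $k=2$ will have weights $(1,1)$. Add a fixed joint $o$. For each $P_i=x_0x_1$, add terminals $v,v'$ and the links
\[
(x_1;x_0,v),\qquad(v;x_1,v'),\qquad(v';v,o).
\]
Lemma~\ref{lem:attach} applies: the earlier partners of $v$ are $x_0,x_1,o$, and those of $v'$ are $x_1,v,o$. By (L1), $e_{ov'}=-e_{P_i}$. So all the values are now stored in distinct pairs containing $o$.

It remains to store a non-zero multiple of $\alpha e_{oz}+\beta e_{oz'}$ in another such pair, where $z\neq z'$ and $\alpha\beta\neq0$. A single link $(o;z,v)$ reverses the sign of a value, so we may assume that $\alpha<0<\beta$. Add new terminals $v,v'$ and the links
\begin{equation}\label{eq:sum}
(o;z,v),\qquad(o;v,z',v'),
\end{equation}
the second with weights $(-\alpha,\beta,1)$. We place $v'$ after building the first link. The earlier partners of $v$ are $o,z,z'$, and those of $v'$ are $o,v,z'$. So Lemma~\ref{lem:attach} applies, and $e_{ov'}=-(\alpha e_{oz}+\beta e_{oz'})$.
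\end{pf}

A function of $t$ and $B$ is \emph{available} in a machine if it is a linear combination, with constant coefficients, of increments between outer joints. The coordinates of $u_z$ are available for each outer joint $z$, since $u_z(o)=e_{zo}$ for base joints $o$. Our inputs will be such coordinates. By adding the pair $P$ of Lemma~\ref{lem:sum} as a bar, we can set any available function equal to zero.

\begin{prop}[Exact evaluation]\label{prop:poly}
Every balanced polynomial in the inputs of a machine is available in some extension with the same inputs.
\end{prop}
\begin{pf}
Let $f$ be available and let $w\in V^*$. We first make $B(w,w)f^2$ available. Add two joints $z,z'$ without bars, with $d$ temporary inputs for each. Then impose the $d+1$ scalar equations
\[
u_z-u_{z'}=fw .
\]
To first order $u_z$ and $u_{z'}$ range over two different hyperplanes of $V^*$, so their difference is arbitrary. The linear parts of the $d+1$ new bars are therefore independent modulo the other equations and the original inputs. By Lemma~\ref{lem:complete} we obtain a machine with only the original inputs. In it,
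\[
-2e_{zz'}=e_{zz}+e_{z'z'}-2e_{zz'}=2w(z-z')f+B(w,w)f^2 .
\]
So $B(w,w)f^2$ is available.

The forms $B(w,w)$ span the linear forms $\ell(B)$, and $4fg=(f+g)^2-(f-g)^2$. Hence $\ell(B)fg$ can be made available whenever $f$ and $g$ are. Every monomial in $\mathcal H_{k+1}$ is $\ell(B)\,t_i\,g$ with $g\in\mathcal H_k$, so the result follows by induction.
\end{pf}

We need one more part. Let $f\neq0$ be available, and store a non-zero multiple of it in a pair $P$. Apply Lemma~\ref{lem:sum} to $-e_P+e_P$. The output is zero, and the second link in (\ref{eq:sum}) has weights $(1,1,1)$. By (L3) we can vary its first weight by moving one inner joint. For any small $\eta$, the output then becomes $\eta f$. We call this a \emph{dial} for $f$ with \emph{setting} $\eta$.

Turning a dial slightly leaves the framework a machine and keeps its general position. It does not affect (L1) for any other link, since the moved joint belongs to no other link.

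\subsection{All algebraic families occur}

An \emph{algebraic family} is a set $Y\subseteq\Met\times\R^m$ which is defined by polynomial equations, contains $\Met\times\{0\}$, and is preserved by $(B,t)\mapsto(cB,t/c)$ for all $c\ne0$. We write $Y_B\subseteq\R^m$ for its fibre over $B$. The configuration spaces of any grounded framework form an algebraic family. The next theorem is the converse. An \emph{isomorphism} here is a bijection which, together with its inverse, is the restriction of a real analytic map.

\begin{theorem}[Universality over all metrics]\label{thm:exact}
Let $d\ge3$, let $U\subset\R^d$ be an open ball, and let $Y$ be an algebraic family. Let $\mathcal K\subset\Met$ be a compact set, possibly empty, such that $\bigcup_{B\in\mathcal K}Y_B$ is bounded. There is a grounded framework $(G,p)$ such that:
\begin{enumerate}
\item[(i)] for every $B\in\Met$, the germs of $Y_B$ and $X_B(G,p)$ at $0$ are isomorphic;
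\item[(ii)] for every $B\in\mathcal K$, this extends to an isomorphism of $Y_B$ onto a union of connected components of $X_B(G,p)$;
\item[(iii)] $G$ is generically rigid in $\E^d$;
\item[(iv)] the joints are distinct points of $U$, in general position if $d\ge4$.
\end{enumerate}
\end{theorem}
\begin{pf}
Grade polynomials by their degree in $t$ minus their degree in $B$. As $Y$ is preserved by the scaling, it is defined by polynomials which are homogeneous in this grading. They all vanish at $t=0$, and $B\ne0$ on $\Met$. So we may replace any of them by its products with all the $t_i$, or by its products with all the coordinates of $B$. These operations raise and lower the grade by one. Hence $Y$ is defined by non-zero polynomials $F_1,\dots,F_r$ of grade one, that is, by balanced polynomials. Write
\[
F_j=\sum_{1\le k<K}F_{jk},\qquad F_{jk}\in\mathcal H_k .
\]

Start with $m$ free cranks, with readings $t_1,\dots,t_m$. By Proposition~\ref{prop:poly}, make all $F_{jk}$ available. Add a dial for each non-zero $F_{jk}$, with setting $\eta_{jk}$. Add a dial for each $t_i$, with setting $\eta_i$ and output pair $P_i'$. For each $j$, use Lemma~\ref{lem:sum} to add the outputs of the dials for the $F_{jk}$. For all small settings we obtain a machine in which
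\begin{equation}\label{eq:out}
e_{P_j}=c_j\sum_k\eta_{jk}F_{jk}(t,B),\qquad e_{P_i'}=\eta_it_i,
\end{equation}
with constants $c_j\ne0$. Let $G$ be the graph of this machine with all $P_j$ and $P_i'$ added as bars. Let $p$ be given by the settings $\eta_{jk}=\epsilon^{K-k}$ and $\eta_i=0$, for a small $\epsilon>0$. Then (iv) holds.

The added bars impose exactly the equations $F_j(t/\epsilon,B)=0$, that is, $t\in\epsilon Y_B$. This gives (i).

For (ii), apply the implicit function theorem to the machine, with $B$ and the settings as parameters. As $\mathcal K$ is compact, there are $\delta,\rho>0$ with the following property. For $B\in\mathcal K$, for all small settings, and for $|t|<\delta$, the machine has exactly one solution with inputs $t$ and $|u|<\rho$, and it is analytic in $t$. By analyticity, (\ref{eq:out}) holds on the whole ball $|t|<\delta$.

The numbers $\delta$ and $\rho$ do not depend on $\epsilon$. So we can choose $\epsilon$ with $\epsilon Y_B$ inside this ball for all $B\in\mathcal K$. The image of $\epsilon Y_B$ is then the part of $X_B(G,p)$ where $|t|<\delta$ and $|u|<\rho$. It is both open and compact, so it is a union of connected components.

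For (iii), change all $\eta_i$ to small non-zero values. By (\ref{eq:out}), the linearized equations now force $t=0$, and hence $u=0$. This is an infinitesimally rigid realization of $G$ in $\E^d$, so $G$ is generically rigid \cite{AR}.
\end{pf}

\begin{cor}[Loci of overconstrained frameworks]\label{cor:over}
Let $d\ge3$. Every scale-invariant semialgebraic set $Z\subseteq\Met$ is the flexibility locus of a framework with a generically rigid graph, with joints in general position if $d\ge4$. If $Z$ is algebraic, the configuration space near $0$ can be made a smooth curve for every $B\in Z$.
\end{cor}
\begin{pf}
Take for $Y_B$ the product of the sets $\Phi=0$ from the proof of Theorem~\ref{thm:locus}. If $Z$ is algebraic, take $Y=(Z\times\R)\cup(\Met\times\{0\})$ instead.
\end{pf}

The case $Z=\Met$ is a positive transfer result. For $d\ge4$ there are overconstrained frameworks in general position which flex in every metric, and so also after every projective transformation.

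\section{Euclidean, spherical and hyperbolic frameworks}

In this section all joints lie in the open unit ball.

\begin{cor}[Independence of the three geometries]
Let $d\ge3$, and let $Y_0,Y_1,Y_{-1}$ be non-empty compact connected real algebraic sets. There is a grounded framework with a generically rigid graph such that, in $\E^d$, $\Sp^d$ and $\Hy^d$, the component of its configuration space through the given position is isomorphic to $Y_0$, $Y_1$ and $Y_{-1}$, respectively. For $d\ge4$ its joints are in general position.
\end{cor}
\begin{pf}
Place the three sets in one space $\R^m$ so that each contains $0$. Let $Y$ be the union of $\Met\times\{0\}$ and the three algebraic sets
\[
\{(B,t):\ B=B_{11}B_\kappa,\ \ B_{11}t\in Y_\kappa\},\qquad\kappa=0,1,-1,
\]
where $B_{11}$ is the first entry of $B$. Apply Theorem~\ref{thm:exact} with $\mathcal K=\{B_0,B_1,B_{-1}\}$.
\end{pf}

Every closed smooth manifold is diffeomorphic to a non-singular real algebraic set, by the Nash-Tognoli theorem \cite{BCR}. So one framework can move through a torus in $\E^3$ and through a projective plane in $\Sp^3$, while being rigid in $\Hy^3$.

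\begin{examp}\emph{Let $d\geq3$ and $N\geq1$, and use the single balanced polynomial $B_{d+1,d+1}B_{11}^{N-1}t^{N+1}$ in the proof of Theorem~\ref{thm:exact}. At curvature $\kappa$ the only equation is $\kappa t^{N+1}=0$. The framework moves along a smooth curve in $\E^d$. In $\Sp^d$ and $\Hy^d$ it is rigid, although its infinitesimal flex extends to a path which keeps all bar lengths to order $N$.} \hfill$\square$
\end{examp}

The transfer theorems for symmetric finite flexes in \cite[\S4.1, \S5.6]{SW} assume that the configuration is regular for its symmetry group. Without this assumption, symmetry imposes no restriction on the set of curvatures.

\begin{cor}[Symmetric frameworks]\label{cor:sym}
Let $d\ge2$, let $S$ be a finite subgroup of $O(d)$, and let $C\subseteq[-1,\infty)$ be a finite union of points and intervals. There is an $S$-symmetric framework which has a symmetry-preserving finite flex at each curvature $\kappa\in C$, and is rigid at every other curvature $\kappa\ge-1$.
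\end{cor}
\begin{pf}
Choose a ball $U$ in the unit ball whose images under $S$ are pairwise disjoint. Apply Theorem~\ref{thm:locus} to the set of non-zero multiples of the $B_\kappa$ with $\kappa\in C$. Take the union of the images of this framework under $S$, and join all the base joints of all the images to each other.

The group $S$, acting trivially on the last coordinate, preserves every $B_\kappa$. Fixing one base fixes all of them. So the configuration space is a product of $|S|$ copies of the original one. It has an isolated point at $0$ if $\kappa\notin C$. If $\kappa\in C$, a finite flex of one copy and its images under $S$ form a symmetry-preserving finite flex.
\end{pf}

\section{Further discussion}

\subsection{Low dimensions}

Theorem~\ref{thm:locus} cannot be extended to $d=1$, where a framework is flexible exactly when its graph is disconnected.

We have not proved Theorem~\ref{thm:exact} for $d=2$, nor with general position for $d=3$. The restrictions enter at two definite places. Lemma~\ref{lem:attach} needs any four terminals to be independent, and the bipartite link needs $2d+2\le d(d+1)/2$. We do not know whether a generically rigid graph in dimension $2$ or $3$ can have a general position realization which is flexible in every metric.

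\subsection{Changing the coordinates}

Throughout, the projective coordinates of the joints have been kept, as they are in coning. One can also ask whether a graph with a flexible realization in one geometry has some unrelated flexible realization in another. For the plane and the sphere this is studied in \cite{GGLS}. Our results do not settle that question, since they do not control all realizations of the graphs we construct.

\subsection{Polyhedra}

Our theorems show that a transfer principle must use some special property of the framework, and that general position is not such a property. For $d\geq 3$, neither is overconstraint. Regularity and symmetry-regularity are such properties \cite{SW}.

Being a triangulated surface may be another. A flexible polyhedron in $\E^3$ has a cycle of edges whose lengths, with suitable signs, sum to zero \cite{zero}, and this is a strong condition on the metric. It remains open which sets are the flexibility loci of polyhedra.

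\end{document}
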